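# A Muller–Schupp theorem for all finitely generated special monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyberg-Brodda proved that a finitely presented special monoid has a context-free Cayley graph if and only if its group of units is virtually free. We remove the hypothesis of finite presentability and enlarge the class of graphs. The Cayley graph of a finitely generated special monoid is prefix-recognizable if and only if the monoid has a regular set of relators and a virtually free group of units. It is context-free if and only if, in addition, the monoid is finitely presented. We also prove transfer theorems for arbitrary groups of units, concerning rational subsets, first-order logic and quasi-isometry type.

## 1. Introduction

A monoid is *special* if it has a presentation

$$M=\operatorname{Mon}\langle A\mid r=1\ (r\in R)\rangle .$$

Throughout, $M$ is finitely generated. After eliminating redundant generators we may take $A$ finite, but $R\subseteq A^*$ is arbitrary. We call $M$ *regularly presented* if it has such a presentation with $R$ a regular language. If $M$ is finitely presented, a finite subset of $R$ suffices, so $M$ is regularly presented.

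Let $G$ be the group of units of $M$, and let $\Gamma$ be the labelled right Cayley graph of $M$. In metric statements we ignore labels and directions. MSO stands for monadic second-order logic.

### Previous results

For **finitely presented** special monoids, Nyberg-Brodda [19] proved that the following are equivalent:

- $G$ is virtually free;
- $\Gamma$ is context-free;
- $\Gamma$ has decidable MSO theory;
- $\Gamma$ is quasi-isometric to a tree.

In [20] he added a fifth condition: the word problem $\{u\#v^{\rm rev}:u=_Mv\}$ is context-free. These results extend the group theorems of Muller–Schupp [17, 18] and Kuske–Lohrey [14].

Rational subset membership is decidable in these monoids [19, 20]; see [9] for a recent account of membership problems. Garreta and Gray [11], using the tree structure found by Gray and Steinberg [12], proved for finitely presented $M$ that $\Gamma$ is hyperbolic when $G$ is. For groups, the Cayley graph has decidable first-order theory exactly when the word problem is decidable [14]. This fails for general monoids [15].

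Without finite presentability, $M$ can have context-free word problem while $G$ is not even finitely generated [21]. The paper [19] closes with the conjecture that $\operatorname{Mon}\langle a,b,c\mid ab^ic=1\ (i\ge1)\rangle$ has a context-free Cayley graph.

### New results

Prefix-recognizable graphs are the graphs MSO-interpretable in the infinite binary tree. They strictly include the context-free graphs.

**Theorem A.** *Let $M$ be any finitely generated special monoid.*

1. *$\Gamma$ is prefix-recognizable if and only if $M$ is regularly presented and $G$ is virtually free.*
2. *$\Gamma$ is context-free if and only if $M$ is finitely presented and $G$ is virtually free.*

**Theorem B.** *Let $M$ be a regularly presented special monoid. Then $G$ is finitely generated, and the following are equivalent:*

1. *$G$ is virtually free;*
2. *$\Gamma$ is prefix-recognizable;*
3. *$\Gamma$ has decidable MSO theory;*
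4. *$\Gamma$ is quasi-isometric to a tree;*
5. *$M$ has context-free word problem.*

**Theorem C.** *Let $M$ be a regularly presented special monoid, with any group of units $G$.*

1. *Rational subset membership is decidable in $M$ if and only if it is decidable in $G$. In that case one can also decide whether two rational subsets of $M$ intersect.*
2. *If $M$ is finitely presented, then $\Gamma$ has decidable first-order theory if and only if $G$ has decidable word problem.*
3. *If $M$ is finitely presented and not a group, and $G$ is infinite, then $\Gamma$ is quasi-isometric to $G*\mathbb Z$.*

Theorem A contains the main theorem of [19], and our proof is independent of that paper. Section 7 shows that the conjecture of [19] is false as stated but true with "prefix-recognizable" in place of "context-free". It also shows that Theorem B fails for context-free sets of relators.

The normal form in Section 3 is a version of that of Otto and Zhang [22, 25], proved here for arbitrary $R$. The saturation of automata goes back to Benois [2] and Book–Jantzen–Wrathall [4]. For finitely presented $M$, Theorem C(1) can probably also be extracted from [20] together with [13], though I have not seen it stated.

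## 2. Results used

Graphs are directed, with edges labelled from a finite set.

A graph is *prefix-recognizable* if, up to isomorphism, its vertex set is a regular subset of some $\Omega^*$ and, for each label, its edge relation is a finite union of relations

$$\{(zu,zu'):z\in Z,\ u\in U,\ u'\in U'\},\qquad Z,U,U'\subseteq\Omega^*\text{ regular}. \tag{1}$$

Now take a connected graph of bounded degree with a base vertex. For each $n$, delete the vertices at distance less than $n$ from the base and mark those at distance $n$. The graph is *context-free* if the resulting marked components fall into finitely many isomorphism classes. This does not depend on the base vertex [18].

We use the following published facts.

- **(F1)** A graph is prefix-recognizable if and only if it is MSO-interpretable in a full tree $\Omega^*$, with $\Omega$ finite [3, 6]. This tree has decidable MSO theory, and its definable subsets are the regular languages [24]. Hence prefix-recognizable graphs have decidable MSO theory and are closed under MSO interpretations, even with finitely many vertices as parameters.
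- **(F2)** In a prefix-recognizable graph, the labels of the paths between two given vertices form a context-free language [6].
- **(F3)** A graph whose vertices are all reachable from one root is context-free if and only if it is prefix-recognizable and locally finite [5, 6, 18].
- **(F4)** For a finitely generated group, each of the following is equivalent to being virtually free: context-free word problem [7, 17]; decidable MSO theory of the Cayley graph [14]; being quasi-isometric to a tree [1].
- **(F5)** A connected graph is quasi-isometric to a tree if there is a constant $\Delta$ such that, for every vertex $m$ on a geodesic between vertices $x$ and $y$, every path from $x$ to $y$ passes within $\Delta$ of $m$ [16, Theorem 4.6].

For a regular language $K$, the relation "there is a path from $x$ to $y$ with label in $K$" is expressible in MSO.

The properties of $\Gamma$ in our theorems do not depend on the finite generating set. Indeed, any two Cayley graphs of $M$ are first-order definable in each other and bi-Lipschitz equivalent. Local finiteness says that right multiplication by each element is finite-to-one, so (F3) covers context-freeness.

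## 3. Normal forms for arbitrary relator sets

We repeatedly use the *overlap principle*: if $xy$ and $yz$ are units of a monoid, then $y$ is left and right invertible, so $x,y,z$ are all units.

Let $B\subseteq A$ be the set of letters that do not represent units, and form the monoid free product $P=G*B^*$. Every $p\in P$ is uniquely of the form

$$p=g_0b_1g_1\cdots b_ng_n\qquad(g_i\in G,\ b_i\in B).$$

We call $n$ the *degree* of $p$, the $g_i$ its *syllables*, and the factors $b_ig_i\cdots g_{j-1}b_j$ with $i\le j$ its *segments*.

There are natural homomorphisms $\iota:A^*\to P$ and $P\to M$. The image in $M$ of a word, or of an element of $P$, is its *value*, written $[\,\cdot\,]$. "Invertible" always means that the value is a unit.

An element of $P$ is *reduced* if it has no invertible segment. Let $\mathcal W$ be the set of reduced elements. A *core* is an invertible element $c=b_1g_1\cdots g_{n-1}b_n$ with no invertible segment other than itself; necessarily $n\ge2$. Let $\mathcal C$ be the set of cores and put

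$$V=\{[c]:c\in\mathcal C\}\subseteq G.$$

A *reduction* replaces $xcy\in P$, where $c$ is a core, by $x[c]y\in P$.

**Lemma 1.** *Every $p\in P$ can be brought by reductions to a unique reduced element $\rho(p)$. The value map $\mathcal W\to M$ is a bijection.*

*Proof.* Reductions lower the degree. A shortest invertible segment is a core, so the irreducible elements are exactly the reduced ones.

If two core segments share a letter position, their common segment is invertible by the overlap principle, so they coincide. Reductions at disjoint segments commute. Thus reduction is confluent, $\rho$ is well defined, and $\rho(xpy)=\rho(x\rho(p)y)$.

A reduced element of positive degree is not invertible, since otherwise its longest segment would be invertible. Hence $\rho(p)=[p]\in G$ whenever $p$ is invertible. It follows that $\rho\iota(xry)=\rho\iota(xy)$ for $r\in R$, so $\rho\iota(w)$ depends only on $[w]$.

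Given a reduced $p$, replace each syllable by a word representing it. The resulting word $w$ has $[w]=[p]$ and $\rho\iota(w)=p$. So $[p]$ determines $p$. Surjectivity is clear. ∎

We identify the vertices of $\Gamma$ with $\mathcal W$. Right multiplication acts on a vertex $p$ in one of three ways.

- A unit $g$ sends $p$ to $pg$, changing only the last syllable.
- If $b\in B$ and $pb$ is reduced, then $b$ sends $p$ to $pb$. This edge is a **push**.
- Otherwise $pb=yc$ for a unique core $c$, and $b$ sends $p$ to $y[c]$. This edge is a **pop**.

We next relate cores to relators. A nonempty invertible word is *minimal* if it has no nonempty proper invertible prefix. Cutting an invertible word after each invertible prefix factors it into minimal words. The factors so obtained from the relators are the *pieces*.

**Lemma 2.** *Every core is obtained by reductions from $\iota(\lambda)$ for some piece $\lambda$.*

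*Proof.* A minimal word of length at least two has the form $bub'$ with $b,b'\in B$. Define its *type* to be $(b,[u],b')$. Call an invertible word *good* if each of its minimal factors of length at least two has the type of some piece.

Let $xy$ be invertible and $r\in R$. We claim that $xy$ is good if and only if $xry$ is good.

If $x$ is invertible, so is $y$. Inserting $r$ then just inserts its pieces into the factorization.

If $x$ is not invertible, the overlap principle shows that $xr'$ is not invertible for any prefix $r'$ of $r$. Every other prefix of $xry$ has the same value as the corresponding prefix of $xy$. So $r$ is inserted strictly inside one minimal factor, which stays minimal and keeps its type. This proves the claim.

The empty word is good, so every word of value $1$ is good. Every minimal word is the first factor of such a word. Hence every minimal word of length at least two has the type of a piece.

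Let $c=b_1g_1\cdots g_{n-1}b_n$ be a core, and choose words $w_i$ representing $g_i$. The word

$$w_c=b_1w_1\cdots w_{n-1}b_n \tag{2}$$

is minimal. Indeed, a nonempty proper prefix has the form $b_1w_1\cdots b_iw'$, with $i<n$ and $w'$ a prefix of $w_i$. If it were invertible, the overlap principle would make the proper segment $b_1g_1\cdots b_i$ invertible.

So there is a piece $b_1ub_n$ with $[u]=[g_1b_2\cdots g_{n-1}]$. The element $g_1b_2\cdots g_{n-1}$ is reduced, so $\iota(u)$ reduces to it by Lemma 1. ∎

**Lemma 3.**

1. *$G$ is generated by $V$ and the values of the invertible letters.*
2. *If $R$ is finite, then $\mathcal C$ is finite.*
3. *$\Gamma$ is locally finite if and only if $\mathcal C$ is finite.*
4. *If $R$ is regular, then $V$ is finite. Moreover, for each $v\in V$ there is a regular language $K_v$ of words of value $v$ that contains all pieces of value $v$.*

*Proof.* (1) While $\iota(w)$ is being reduced, all syllables stay in the subgroup generated by these elements. If $w$ is invertible, the process ends at $[w]$.

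(2) There are finitely many pieces, each with finitely many descendants. Apply Lemma 2.

(3) A vertex receives one edge for each invertible letter, at most one push, and at most one pop for each core. Conversely, each core $c=c'b$ gives a pop labelled $b$ from $[c]^{-1}c'$ to $1$, and distinct cores give distinct edges.

(4) Fix a finite automaton for $R$, and let $R_{st}$ be the language of paths from state $s$ to state $t$. For a piece $\lambda$, choose a relator $x\lambda y$ with $x,y$ invertible. Suppose an accepting run reads this occurrence of $\lambda$ from $s$ to $t$. Every $u\in R_{st}$ satisfies $xuy\in R$, so

$$[u]=[x]^{-1}[y]^{-1}=[\lambda].$$

Thus the pieces are covered by finitely many regular languages, each with a single value. By Lemma 2, $V$ is finite. Let $K_v$ be the union of those languages that have value $v$. ∎

**Convention.** Whenever $V$ is finite, we choose a finite symmetric set $X\subseteq G$ containing $1$, $V$ and the values of the invertible letters. It generates $G$, and we may enlarge it when convenient. Put $\Sigma=X\sqcup B$, regard words over $A$ as words over $\Sigma$, and write $\iota:\Sigma^*\to P$ for the natural surjection. Let $\Gamma_\Sigma$ be the Cayley graph of $M$ over $\Sigma$.

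**Lemma 4.** *Suppose $R$ is regular. For each $v\in V$ there is a rational subset $\mathcal Q_v\subseteq P$ that consists of elements of value $v$ and contains every core of value $v$.*

*Proof.* Take an automaton for $K_v$. For all states $s,t$ and all $v'\in V$, add a transition from $s$ to $t$ labelled $v'$ if some path from $s$ to $t$ has value $v'$. This does not change the set of values of paths between any two states. Let $\mathcal Q_v$ be the image in $P$ of the new language.

Suppose $w$ is accepted and $\iota(w)=xcy$ with $c$ a core. Since $c$ begins and ends with letters of $B$, we can write $w=w_1uw_2$, where the three factors have images $x,c,y$. By construction $w_1[c]w_2$ is also accepted. So $\mathcal Q_v$ is closed under reductions, and Lemma 2 completes the proof. ∎

## 4. Proof of Theorem B

### Normal forms as words

Suppose for the moment only that $V$ is finite and $G$ is virtually free. Choose a free subgroup $F$ of finite index, a finite basis $Y$ of $F$, and a right transversal $T$ containing $1$. Enlarge $X$ to contain $Y$ and $T$.

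Let $N\subseteq X^*$ consist of the freely reduced words over $Y^{\pm1}$, each optionally followed by one letter of $T\setminus\{1\}$. Then

$$L=N(BN)^*$$

is regular and prefix-closed, and $\iota:L\to P$ is a bijection.

Let $W\subseteq L$ correspond to $\mathcal W$. It is prefix-closed. Hence the edges $w\xrightarrow{s}ws$, with $w,ws\in W$ and $s\in\Sigma$, form a spanning tree $\mathcal T$ of $\Gamma_\Sigma$.

For $g\in G$, let $\mu_g:L\to L$ correspond to right multiplication by $g$. For each $t\in T$ we have $tg=ft'$ with $f\in F$ and $t'\in T$, so $\mu_g$ changes only a suffix of bounded length. More precisely, its graph consists of the pairs $(zu,zu')\in L\times L$, where $(u,u')$ ranges over a finite list of pairs of words over $X$ with $[u]g=[u']$. Thus $\mu_g$ is MSO-definable in the tree $\Sigma^*$.

**Proposition 5.** *If $R$ is regular and $G$ is virtually free, then $\Gamma$ is prefix-recognizable and quasi-isometric to a tree.*

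*Proof.* The Cayley graph of $P$ has vertex set $L$ and edges $w\to\mu_x(w)$ and $w\to wb$. It is therefore MSO-definable in the tree $\Sigma^*$. A rational subset of $P$ is the set of endpoints of paths from $1$ with labels in a regular language. It is thus definable, and by (F1) it corresponds to a regular subset of $L$.

Let $Q_v$ be the regular set of words in $L\cap B\Sigma^*B$ representing elements of $\mathcal Q_v$, and let $Q=\bigcup_vQ_v$. For $w\in L$, the factors of $w$ that begin and end in $B$ are exactly the normal forms of the segments of $\iota(w)$. Every word of $Q$ is invertible, and $Q$ contains the normal form of every core. Consequently

$$W=L\setminus\Sigma^*Q\Sigma^*$$

is regular. So is the set of normal forms of cores of value $v$, which is

$$C_v=Q_v\setminus(\Sigma^+Q\Sigma^*\cup\Sigma^*Q\Sigma^+).$$

On the vertex set $W$, the edges of $\Gamma_\Sigma$ are

$$\begin{aligned}
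w&\xrightarrow{x}\mu_x(w)&&(x\in X),\\
w&\xrightarrow{b}wb&&(wb\in W),\\
w&\xrightarrow{b}\mu_v(y)&&(wb=yc,\ c\in C_v,\ v\in V).
\end{aligned}$$

All are MSO-definable in $\Sigma^*$, so $\Gamma_\Sigma$ is prefix-recognizable.

Let $d$ be the metric of $\Gamma_\Sigma$. We claim there is a constant $k$ such that the $\mathcal T$-path between the ends of any edge has $d$-diameter at most $k$. For the first two kinds of edge, this path has bounded length.

For a pop, the path lies in the union of the $\mathcal T$-paths from $w$ to $y$ and from $y$ to $\mu_v(y)$. The second has bounded length. A vertex of the first has the form $yc'$, with $c'$ a prefix of a word in $C_v$. Since $C_v$ is regular, there is a word $c''$ of uniformly bounded length with $c'c''\in C_v$. It labels a path from $yc'$ to $\mu_v(y)$. This proves the claim.

Replacing each edge of a path by its $\mathcal T$-path gives a walk in a tree. Therefore:

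> $(*)$ Every vertex of the $\mathcal T$-path from $x$ to $y$ is within $k$ of every undirected path in $\Gamma_\Sigma$ from $x$ to $y$.

Let $m$ be a vertex on a geodesic $\gamma$ from $x$ to $y$. Along the $\mathcal T$-path from $x$ to $y$, the distance from $x$ changes by at most one at each step. So that path contains a vertex $z$ with $d(x,z)=d(x,m)$. By $(*)$, some $m'\in\gamma$ has $d(z,m')\le k$. Then

$$d(m,m')=|d(x,z)-d(x,m')|\le k,$$

so $d(z,m)\le2k$. By $(*)$ again, every path from $x$ to $y$ passes within $3k$ of $m$. Now apply (F5). ∎

**Lemma 6.** *Suppose $V$ is finite. Each of conditions (3), (4) and (5) of Theorem B implies that $G$ is virtually free.*

*Proof.* We use (F4) in each case.

(3) The edges of $\Gamma_\Sigma$ with labels in $X$ form a disjoint union of copies of $\operatorname{Cay}(G,X)$. Relativizing to one component reduces the MSO theory of that graph to the MSO theory of $\Gamma_\Sigma$.

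(4) Send each reduced element to its first syllable. Along an edge this syllable is unchanged or is multiplied on the right by an element of $X$, because $V\subseteq X$. So this map is a $1$-Lipschitz retraction onto $\operatorname{Cay}(G,X)$, which is therefore isometrically embedded. Hence $G$ embeds quasi-isometrically in a tree. Its image is coarsely connected, so it is coarsely dense in the subtree it spans. Thus $G$ is quasi-isometric to a tree.

(5) Intersect the word problem of $M$ over $\Sigma$ with $X^*\#$. (Context-freeness of the word problem does not depend on the generating set [8].) ∎

*Proof of Theorem B.* By Lemma 3, $V$ is finite and $G$ is finitely generated. Proposition 5 gives (1)⇒(2) and (1)⇒(4), and (F1) gives (2)⇒(3).

For (2)⇒(5), add to $\Gamma$ a reversed edge labelled $\bar a$ for each edge labelled $a$, and a loop labelled $\#$ at each vertex. The result is prefix-recognizable by (F1). By (F2), the labels in $A^*\#\bar A^*$ of closed paths at $1$ form a context-free language. Erasing the bars gives the word problem of $M$.

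Lemma 6 supplies the remaining implications. ∎

## 5. Proof of Theorem A

We now assume nothing about $R$. The first step is to extract finite generation of $G$ from the graph.

**Proposition 7.** *If $\Gamma$ is prefix-recognizable, then $V$ is finite.*

*Proof.* Work with the generating set $A$. For each $v\in V$, choose a core $c$ of value $v$, and write the minimal word (2) as $w_c=a_1\cdots a_m$. It labels a path

$$v^{-1}=x_0\to x_1\to\cdots\to x_m=1.$$

For $0<i<m$, the first letter $a_1\in B$ survives the reduction of $\iota(a_1\cdots a_i)$. Indeed, at every stage a segment beginning with that letter has the value of a nonempty proper prefix of $w_c$, and so is not invertible.

Thus $x_0,\dots,x_{m-1}$ all have first syllable $v^{-1}$. In particular, the sets $\{x_0,\dots,x_{m-1}\}$ belonging to distinct $v$ are disjoint.

Now identify the vertices with words over $\Omega$ so that the edges are given by nonempty relations of the form (1). Each vertex has only one outgoing edge with a given label, so each $U'$ is a single word. Let $\ell$ bound the lengths of these words, and let $e\in\Omega^*$ encode the vertex $1$. Choose a homomorphism $\eta$ from $\Omega^*$ to a finite monoid $S$ that recognizes all the languages $Z$ and $U$. Put $k=|e|+|S|$.

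Suppose $V$ is infinite. By disjointness, we can choose $v$ so that the words $x_0,\dots,x_{m-1}$ all have length at least $k+\ell$. Each of the first $m-1$ edges is then a pair $(zu,zu')$ as in (1) with $|z|\ge k$. Hence $x_0,\dots,x_{m-1}$ share a prefix $\alpha\beta$ with $|\alpha|=|e|$ and $|\beta|=|S|$.

Two prefixes of $\beta$ have the same image under $\eta$. So there is a shorter word $\beta'$ with $\eta(\beta')=\eta(\beta)$. For $i<m$, let $x_i'$ be obtained from $x_i$ by replacing this occurrence of $\beta$ with $\beta'$.

In each of the first $m-1$ edges, the replacement takes place inside $z$ and preserves membership in $Z$. The last edge $(zu,zu')$ has $zu'=e$, so $|z|\le|\alpha|$. There the replacement takes place inside $u$ and preserves membership in $U$. Consequently

$$x_0'\to x_1'\to\cdots\to x_{m-1}'\to e$$

is also a path of $\Gamma$ labelled $w_c$. The distinct vertices $x_0$ and $x_0'$ thus both satisfy $xv=1$ in $M$. This is impossible, since $v$ is a unit. ∎

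**Proposition 8.** *If $\Gamma$ is prefix-recognizable, then $G$ is finitely generated and virtually free, and $M$ is regularly presented.*

*Proof.* The assertions about $G$ follow from Proposition 7, Lemma 3(1), (F1) and Lemma 6. We may therefore use $L$, $W$ and $\mathcal T$ from the start of Section 4. We do not yet know that $W$ is regular.

*Step 1: pushes are definable.* We claim that an edge of $\Gamma_\Sigma$ with label in $B$ is a push if and only if every directed path from $1$ to its endpoint uses that edge.

Every vertex is reached by the path labelled by its word in $W$, and this path contains no pop. So pops fail the condition.

Conversely, let $p\to pb$ be a push, and let $I=pbP\cap\mathcal W$. Then $1\notin I$. An edge labelled by a unit preserves membership in $I$. A pop goes from $yc'$ to $y[c]$, where $c=c'b'$. If its endpoint is in $I$, then so are $y$ and $yc'$. Finally, a push $q\to qb'$ ending in $I$ has either $q\in I$ or $(q,b')=(p,b)$. Thus the given push is the only edge entering $I$, which proves the claim.

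The condition in the claim is expressible in MSO with the vertex $1$ as a parameter.

*Step 2: the tree is definable.* A path from $1$ with label in $L$ contains no pop exactly when its label lies in $W$. The edges of $\mathcal T$ are precisely the last edges of such paths. Since $L$ is regular, Step 1 shows that $\mathcal T$ is MSO-definable in $(\Gamma_\Sigma,1)$.

*Step 3: regular languages.* For $b\in B$ and $v\in V$, put

$$J_{b,v}=\{w\in W:[wb]=v\}.$$

Add to $\mathcal T$ a loop labelled $(b,v)$ at each vertex of $J_{b,v}$. The resulting graph is definable in $\Gamma_\Sigma$ from the finitely many parameters $V\cup\{1\}$. It is prefix-recognizable by (F1). It is also locally finite and rooted, so it is context-free by (F3).

The components in the definition of context-freeness are here the subtrees below single vertices, with their loops and with their roots marked. So these subtrees have finitely many isomorphism types.

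For $u\in W$, the quotient $\{w:uw\in J_{b,v}\}$ is determined by the subtree below $u$. For $u\notin W$ it is empty. By the Myhill–Nerode theorem, $J_{b,v}$ is regular.

*Step 4: the presentation.* The group $G$ is finitely presented, so it has a finite set $R_G$ of special monoid relators over the symmetric set $X$. Consider the regular language

$$R'=R_G\ \cup\bigcup_{b\in B,\ v\in V}J_{b,v}\,b\,v^{-1}\ \subseteq\ \Sigma^*.$$

Every word of $R'$ has value $1$. Over $\Sigma$, the relators $R_G$ present $P$, and the other relators imply $c=[c]$ for every core $c$. By Lemma 1, $R'$ presents $M$. ∎

*Proof of Theorem A.* Part (1) is Propositions 5 and 8.

For (2), suppose $\Gamma$ is context-free. By (F3) and Proposition 8, $G$ is virtually free and finitely presented. By Lemma 3(3), $\mathcal C$ is finite. By Lemma 1, $M$ is the quotient of $G*B^*$ by the finitely many relations $c=[c]$, so it is finitely presented.

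Conversely, suppose $M$ is finitely presented and $G$ is virtually free. Then $\Gamma$ is prefix-recognizable by (1), and locally finite by Lemma 3(2) and (3). Apply (F3). ∎

## 6. Proof of Theorem C

### Rational subsets

Decidability passes from $M$ to its finitely generated submonoid $G$. Conversely, assume that rational subset membership is decidable in $G$.

We first decide whether two rational subsets of $P$ intersect. Let them be given by automata $\mathcal A_1,\mathcal A_2$ over $\Sigma$. For states $s,t$ of $\mathcal A_i$, let $D^i_{st}\subseteq G$ be the rational set of values of paths from $s$ to $t$ with label in $X^*$. Define two kinds of move on pairs of states.

- There is a *$G$-move* from $(s,s')$ to $(t,t')$ if $D^1_{st}\cap D^2_{s't'}\ne\varnothing$. This is decidable, since it says that $1$ lies in the rational set $D^1_{st}(D^2_{s't'})^{-1}$.
- A *$B$-move* is a pair of transitions with the same label in $B$.

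By uniqueness of free product normal forms, the two subsets intersect exactly when an alternating sequence of moves, beginning and ending with a $G$-move, leads from a pair of initial states to a pair of final states. This is a finite reachability problem.

Now fix automata for the sets $\mathcal Q_v$ of Lemma 4. These are finite data depending only on $M$.

Given an automaton over $\Sigma$, repeatedly add a transition labelled $v\in V$ from $s$ to $t$ whenever the image in $P$ of the current language from $s$ to $t$ meets $\mathcal Q_v$. The test is effective by the above. The process terminates because no states are added.

The subset of $M$ represented by the automaton is unchanged. As in Lemma 4, the image in $P$ of the final language is closed under reductions. So, by Lemma 1, two rational subsets of $M$ intersect exactly when the images in $P$ of their saturated automata intersect, and this is decidable. Membership is the case where one subset is a singleton. This proves (1).

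### First-order theory

For the rest of the section $R$ is finite, so $\mathcal C$ is finite. Enlarge $X$ to contain all syllables of cores, and let $\delta\ge1$ bound the degrees of cores.

The equality $[u]=[v]$ is expressed by the first-order sentence saying that, from every vertex, the paths labelled $u$ and $v$ have the same endpoint. This gives one implication of (2).

For the other, assume that $G$ has decidable word problem. If $G$ is finite, Theorem B applies, so assume $G$ is infinite.

We follow the locality approach used for groups in [14]. By Gaifman's theorem [10], every first-order sentence is effectively equivalent to a Boolean combination of sentences of the following form: there exist $t$ vertices, at pairwise distance greater than $2r$, whose pointed $r$-balls all satisfy a given formula.

Left multiplication by $G$ changes only the first syllable, so it is a free action by automorphisms of the locally finite graph $\Gamma_\Sigma$. Each type of ball that occurs therefore occurs at arbitrarily many vertices that are pairwise far apart. It suffices to compute, given $r$, the list of pointed $r$-balls that occur.

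Embed $P$ in the group $H=G*F(B)$, where $F(B)$ is free on $B$. Give $H$ the word length from $X\cup B^{\pm1}$. The edges of $\Gamma_\Sigma$ are exactly the pairs $(p,pu)$ with $p,pu\in\mathcal W$, where either

- $u\in\Sigma$, and the label is $u$; or
- $u=bc^{-1}[c]$ for a core $c$ ending in $b$, and the label is $b$.

Let $k$ be $r$ times the maximum length of these elements $u$. Then the $r$-ball about $p$ can be computed from the *pattern*

$$\Pi(p)=\{u\in H:|u|\le k,\ pu\in\mathcal W\}.$$

Let $p=g_0b_1g_1\cdots b_ng_n$ be reduced, and let $|u|\le k$. We describe two ways of shortening $p$ without changing its pattern.

*(i) Suppose $n>k+\delta$.* Write $p=zp'$, where $p'=b_jg_j\cdots b_ng_n$ has degree $k+\delta$. Multiplication by $u$ cancels at most $k$ letters of $B$, so it leaves $b_jg_j\cdots b_{j+\delta-1}$ intact. Hence $pu\in P$ if and only if $p'u\in P$. In that case, a core segment of $pu$ beginning in $z$ would lie in the intact part. It would then be a segment of $p$, which is impossible. Thus $\Pi(p)=\Pi(p')$.

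*(ii) Suppose $|g_i|>k+1$.* Write $p=zg_ip'$, where $p'=b_{i+1}g_{i+1}\cdots b_ng_n$, or $p'=1$ if $i=n$. Write $p'u=fs$, where $f\in G$, and $s$ is trivial or has a normal form beginning with a letter of $B^{\pm1}$. Either $f=1$ or $f$ is a $G$-syllable of $u$, so $|f|\le k$ and $|g_if|\ge2$. Thus $g_if$ is neither trivial nor a syllable of a core. Since $pu=z(g_if)s$, we obtain

$$pu\in\mathcal W\iff s\in\mathcal W\iff p'u\in\mathcal W.$$

Again $\Pi(p)=\Pi(p')$.

Apply (i) if possible, and then (ii) with the largest possible $i$. This shows that every pattern occurs at a reduced element of degree at most $k+\delta$ whose syllables have length at most $k+1$. There are finitely many such elements. We can list them and compute their patterns using the word problem of $G$ and the finite set $\mathcal C$. This proves (2).

### Quasi-isometry type

Assume that $G$ is infinite and $B\ne\varnothing$. We move attaching edges by bounded distances, in the manner of Papasoglu and Whyte [23].

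Let $\Gamma_0$ be $\Gamma_\Sigma$ with the pops deleted. The ends $yc'$ and $y[c]$ of a pop are joined in $\Gamma_0$ by a path through $y$. This path has bounded length because $\mathcal C$ is finite. So $\Gamma_0$ is quasi-isometric to $\Gamma$.

The graph $\Gamma_0$ is a rooted tree of copies $zG$ of $\operatorname{Cay}(G,X)$, where $z\in\mathcal W$ is $1$ or ends in a letter of $B$. The children of $zG$ are indexed by

$$E_z=\{(g,b)\in G\times B:zgb\in\mathcal W\}.$$

The child $zgbG$ is attached by the single edge from $zg$ to $zgb$. If $zgb$ is not reduced, then $g$ is a syllable of a core. So the complement of $E_z$ lies in the finite set $X\times B$.

Let $G^\dagger$ be the free product of $G$ with $|B|$ groups of order two, generated by the elements of $B$. Its Cayley graph has the same description, with index sets $G\times B$ or $(G\times B)\setminus\{(1,b)\}$.

Any two cofinite subsets of $G\times B$ admit a bijection that moves the $G$-coordinate a bounded distance. To see this, it suffices to remove one point from a cofinite set. Choose an infinite sequence of distinct points of the set that starts at this point and then follows a geodesic ray of $G$, and shift along the sequence. Only finitely many index sets occur, so one bound $D$ serves for all of them.

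Now match the copies in the two graphs recursively, starting with the root copies. When $zG$ is matched with $z^\dagger G$, send $zg$ to $z^\dagger g$, and match their children by one of the above bijections. The resulting bijection of vertices, and its inverse, send adjacent vertices to vertices at distance at most $D+1$. So $\Gamma$ is quasi-isometric to $G^\dagger$.

Finally, we use the following theorem of [23]. Two finitely generated groups with infinitely many ends are quasi-isometric if they split as finite graphs of groups with finite edge groups and have the same set of quasi-isometry types of vertex groups. Both $G^\dagger$ and $G*\mathbb Z$ have infinitely many ends, and both have such splittings with vertex types $G$ and a point. This proves (3). ∎

## 7. Two examples

In both examples below, each relator contains the letter $c$ only at its end, and no relator is a suffix of another. So deleting relators is a complete rewriting system.

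An irreducible word containing $c$ is then not right invertible, since appending letters can never remove that $c$. A nonempty word without $c$ is not left invertible, since prepending letters can never remove its last letter. Both monoids therefore have trivial group of units.

**The conjecture of [19].** Let

$$M=\operatorname{Mon}\langle a,b,c\mid ab^ic=1\ (i\ge1)\rangle.$$

The distinct vertices $ab^i$ all have an edge to $1$. So $\Gamma$ is not locally finite, and hence not context-free. By Theorem B, however, it is prefix-recognizable, has decidable MSO theory, and is quasi-isometric to a tree.

**Theorem B fails for context-free relator sets.** Let

$$M=\operatorname{Mon}\langle a,b,c\mid a^nb^nc=1\ (n\ge1)\rangle.$$

This monoid is defined by a complete context-free monadic system, so it has context-free word problem [4, Corollary 3.8]. We show that $\Gamma$ has undecidable MSO theory.

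The vertex $1$ is definable: it is the only vertex that reaches every vertex and has no incoming edge labelled $a$ or $b$. Hence the set

$$O=\{a^ib^j:1\le j\le i\}=\{x\in a^+b^+:xc\in a^*\}$$

is definable. On $O$, the edges labelled $b$ give the move $(i,j)\mapsto(i,j+1)$.

Since $a^ib^jc=a^{i-j}$ on $O$, the move $(i,j)\mapsto(i+1,j)$ from $x$ to $x'$ is defined by

$$x'c=xca\quad\text{and}\quad\exists y\in a^*\ \bigl(x\in yb^+\ \wedge\ x'\in yab^+\bigr).$$

In the coordinates $(j-1,\,i-j)$, these moves define the grid $\mathbb N^2$, whose MSO theory is undecidable. So conditions (1) and (5) of Theorem B hold for this monoid, while (2) and (3) fail.

## References

1. Y. Antolín, *On Cayley graphs of virtually free groups*, Groups Complex. Cryptol. 3 (2011).
2. M. Benois, *Parties rationnelles du groupe libre*, C. R. Acad. Sci. Paris 269 (1969).
3. A. Blumensath, *Prefix-recognisable graphs and monadic second-order logic*, RWTH Aachen report AIB-2001-06.
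4. R. Book, M. Jantzen, C. Wrathall, *Monadic Thue systems*, Theoret. Comput. Sci. 19 (1982).
5. D. Caucal, *On the regular structure of prefix rewriting*, Theoret. Comput. Sci. 106 (1992).
6. D. Caucal, *On infinite transition graphs having a decidable monadic theory*, Theoret. Comput. Sci. 290 (2003).
7. M. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).
8. A. Duncan, R. Gilman, *Word hyperbolic semigroups*, Math. Proc. Cambridge Philos. Soc. 136 (2004).
9. I. Foniqi, R. Gray, C.-F. Nyberg-Brodda, *Membership problems for positive one-relator groups and one-relation monoids*, Canad. J. Math. 78 (2026).
10. H. Gaifman, *On local and non-local properties*, Logic Colloquium '81, North-Holland, 1982.
11. A. Garreta, R. Gray, *On equations and first-order theory of one-relator monoids*, arXiv:1908.00098.
12. R. Gray, B. Steinberg, *Topological finiteness properties of monoids, Part 2*, arXiv:1805.03413.
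13. M. Kambites, P. Silva, B. Steinberg, *On the rational subset problem for groups*, J. Algebra 309 (2007).
14. D. Kuske, M. Lohrey, *Logical aspects of Cayley-graphs: the group case*, Ann. Pure Appl. Logic 131 (2005).
15. D. Kuske, M. Lohrey, *Logical aspects of Cayley-graphs: the monoid case*, Internat. J. Algebra Comput. 16 (2006).
16. J. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005).
17. D. Muller, P. Schupp, *Groups, the theory of ends, and context-free languages*, J. Comput. System Sci. 26 (1983).
18. D. Muller, P. Schupp, *The theory of ends, pushdown automata, and second-order logic*, Theoret. Comput. Sci. 37 (1985).
19. C.-F. Nyberg-Brodda, *The geometry of special monoids*, arXiv:2011.04536.
20. C.-F. Nyberg-Brodda, *On the word problem for special monoids*, arXiv:2011.09466.
21. C.-F. Nyberg-Brodda, *Non-finitely generated maximal subgroups of context-free monoids*, arXiv:2107.12861.
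22. F. Otto, L. Zhang, *Decision problems for finite special string-rewriting systems that are confluent on some congruence class*, Acta Inform. 28 (1991).
23. P. Papasoglu, K. Whyte, *Quasi-isometries between groups with infinitely many ends*, Comment. Math. Helv. 77 (2002).
24. M. Rabin, *Decidability of second-order theories and automata on infinite trees*, Trans. Amer. Math. Soc. 141 (1969).
25. L. Zhang, *Applying rewriting methods to special monoids*, Math. Proc. Cambridge Philos. Soc. 112 (1992).
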